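\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{porism*}{Porism}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\del{{\partial}}
\def\MS{{\mathrm{SS}}}
\def\res{{\mathrm{res}}}

\begin{document}
\thispagestyle{empty}
\title{Trapezoidal pegs in rough curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every isosceles trapezoid can be inscribed, up to similarity, in every rectifiable Jordan curve, in every Jordan curve of finite $2$-variation, and more generally in every Liouville regular Jordan curve.
The proof assembles the chords of a curve into a Legendrian sphere and applies the theorem of Guillermou, Kashiwara, and Schapira that contact isotopies act on sheaves.
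\end{abstract}

\maketitle

We extend Greene and Lobb's theorem on rectangles in smooth Jordan curves \cite{GL1} to more quadrilaterals and to rougher curves:

\begin{thm*}
Let $\gamma \colon S^1 \to \C$ be a Jordan curve that has finite $2$-variation or, more generally, is Liouville regular.
Then $\gamma$ inscribes every isosceles trapezoid $Q$: that is, some quadrilateral similar to $Q$ has all of its vertices on $\gamma$.
\end{thm*}

\noindent
A path $\Gamma$ has {\em finite $2$-variation} if $V(\Gamma) = \sup \sum_j |\Gamma(\theta_{j+1}) - \Gamma(\theta_j)|^2$ is finite, where the supremum runs over all partitions.
Rectifiable curves and $\frac12$-H\"older curves are examples.
Write $z \wedge w = \mathrm{Im}(\bar z w)$.
For a piecewise smooth arc $\Gamma$ starting at $a$, let $S(\Gamma) = \frac12 \int_\Gamma (z-a) \wedge dz$ be the signed area between $\Gamma$ and its chord.
A Jordan curve is {\em Liouville regular} if it is a uniform limit of smooth Jordan curves $\gamma_n$ such that
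\begin{equation}
\label{eq:regular}
S(\gamma_n|_{I_n}) \to 0 \quad \text{whenever the lengths of the intervals } I_n \subset S^1 \text{ tend to } 0.
\end{equation}
By the Arzel\`a--Ascoli theorem, this agrees with the definition of Asano and Ike \cite{AI1,AI2}, who require the primitives of $y\,dx$ along the $\gamma_n$ to converge locally uniformly.

Asano and Ike proved that Liouville regular curves inscribe all rectangles.
The extension to trapezoids is new even for rectifiable curves, and it is optimal, since no other quadrilateral is inscribed in the circle and in every triangle \cite{pak,matschke2021}.
The case of finite $2$-variation is new even for squares.
We do not settle the problem for arbitrary Jordan curves.

\begin{proof}
Proposition \ref{prop:variation} below shows that curves of finite $2$-variation are Liouville regular, so we may fix curves $\gamma_n \to \gamma$ satisfying \eqref{eq:regular}.
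Scale $Q$ so that its parallel sides have lengths $\lambda \ge 1$ and $1$, and let $\tau > 0$ be its height.

A {\em chord} of a Jordan curve is an ordered pair $(a,b)$ of distinct points on it.
It has vector $v = b-a$ and midpoint $m = (a+b)/2$.
Two chords are the parallel sides of a copy of $Q$ if
\begin{equation}
\label{eq:trapezoid}
v_1 = \lambda v_2 \quad \text{and} \quad m_1 - m_2 = i \tau v_2 .
\end{equation}
Suppose that the curve is smooth and encloses area $A$.
Let $S(a,b)$ be the value of $S$ on the counterclockwise arc from $a$ to $b$, so that $S(a,b) + S(b,a) = A$.
Define the {\em action} of a solution of \eqref{eq:trapezoid} by
\begin{equation}
\label{eq:action}
c = \tfrac1\lambda S(a_1,b_1) - S(a_2,b_2) - \tfrac\tau2 |v_2|^2 .
\end{equation}

Set $q = \min(1,\tau/\lambda)$ and $\eta = q^2/8$.
Place the origin inside $\gamma$ and rescale so that its distance to $\gamma$ is $1 + \eta/2$.
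Since $\gamma$ is the boundary of its exterior, there is a closed disk outside $\gamma$, of some radius $\rho > 0$, whose center $x_0$ satisfies $|x_0| \le 1+\eta$.
Comparing winding numbers shows that, for large $n$, this disk lies outside $\gamma_n$ and the closed unit disk lies inside $\gamma_n$.
Proposition \ref{prop:action} below now provides a constant $\kappa > 0$, independent of $n$, and a solution of \eqref{eq:trapezoid} on $\gamma_n$ whose action obeys
\begin{equation}
\label{eq:window}
\kappa \le c_n \le A_n/\lambda - \kappa ,
\end{equation}
where $A_n$ is the area enclosed by $\gamma_n$.

Pass to a subsequence along which the parameters of the four vertices converge in $S^1$.
The four limit points lie on $\gamma$ and satisfy \eqref{eq:trapezoid}, so we are done unless $v_1, v_2 \to 0$.
In that event, since $\gamma$ is injective, the two ends of each chord have the same limiting parameter.
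By \eqref{eq:regular}, each of the two areas in \eqref{eq:action} is then within $o(1)$ of $0$ or of $A_n$.
Thus $c_n$ is within $o(1)$ of the set $\{ 0,\ A_n/\lambda,\ -A_n,\ A_n/\lambda - A_n \}$.
None of these numbers lies in $(0,A_n/\lambda)$, which contradicts \eqref{eq:window}.
\end{proof}

Regularity entered only in the last paragraph, so the argument also constrains any counterexample among continuous curves:

\begin{porism*}
Suppose that a Jordan curve $\gamma$ fails to inscribe some isosceles trapezoid.
Then there exists $\epsilon > 0$ such that, for every sequence of smooth Jordan curves $\gamma_n$ converging uniformly to $\gamma$, there are intervals $I_n$ with lengths tending to $0$ and $|S(\gamma_n|_{I_n})| \ge \epsilon$ for all large $n$.
\qed
\end{porism*}

\noindent
Indeed, the trapezoids in \eqref{eq:window} must shrink to points, and then one of the two short arcs has $|S| \ge \kappa/2$.

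\section{The sphere of chords.}
Keep $\lambda, \tau, q, \eta$ as above, and let $D_r$ denote the closed disk of radius $r$ about the origin.
This section supplies the uniform estimate on the action:

\begin{prop}
\label{prop:action}
For every $\rho > 0$ there exists $\kappa = \kappa(\lambda,\tau,\rho) > 0$ with the following property.
Let $\gamma$ be a smooth Jordan curve whose interior $\Omega$ has area $A$.
Suppose that $D_1 \subset \Omega$ and that some point $x_0$ satisfies $|x_0| \le 1+\eta$ and $\mathrm{dist}(x_0,\Omega) \ge \rho$.
Then $\gamma$ carries a solution of \eqref{eq:trapezoid} with action in $[\kappa, A/\lambda - \kappa]$.
\end{prop}

We first restate it as an intersection problem.
Let $M = \C \times \R$ have coordinates $(v,t)$.
Let $J = M \times \C$ be the space of $1$-jets of real functions of $v$, with coordinates $(v,t,p)$ and contact form $dt - p \cdot dv$, where the dot is the Euclidean inner product.
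Sending $(v,t,p)$ to the ray through $dt - p \cdot dv$ identifies $J$ with an open subset of the cosphere bundle $S^*M$.

On the annulus of chords of $\gamma$, differentiation gives $dS(a,b) = v \wedge dm$.
Hence the function $t = S(a,b) + m \wedge v$ satisfies $dt = m \wedge dv = (im) \cdot dv$.
It tends to $0$ at one end of the annulus and to $A$ at the other.
We cap off the ends with two disks to obtain a piecewise smooth Legendrian sphere in $J$:
\[
\Lambda = \Lambda(\gamma) = \{ (v, \, S(a,b) + m \wedge v, \, im) : (a,b) \text{ a chord} \} \cup \big( \{0\} \times \{0,A\} \times i\overline\Omega \big).
\]

Let $T_c$ denote translation by $c$ in the coordinate $t$, and define
\[
\Psi \colon M \to M \colon (v,t) \mapsto \Big( \frac v\lambda, \ \frac t\lambda + \frac\tau2 \Big| \frac v\lambda \Big|^2 \Big).
\]
These diffeomorphisms lift to $J$, where $\Psi$ sends $p$ to $p + \tau v/\lambda$, and they obey $\Psi T_c = T_{c/\lambda} \Psi$.
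The map $T_{-c} \Psi$ takes the point of $\Lambda$ given by a chord $(a_1,b_1)$ to the point given by $(a_2,b_2)$ exactly when \eqref{eq:trapezoid} holds and
\[
c = \tfrac1\lambda S(a_1,b_1) - S(a_2,b_2) + (m_1 - m_2) \wedge v_2 + \tfrac\tau2 |v_2|^2 .
\]
This is the action, because $(i\tau v_2) \wedge v_2 = -\tau |v_2|^2$.
Over $v=0$, the sphere $T_{-c}\Psi\Lambda$ has $t \in \{-c, A/\lambda - c\}$, whereas $\Lambda$ has $t \in \{0,A\}$.
Therefore, {\em for $0 < c < A/\lambda$, the points of $T_{-c}\Psi\Lambda \cap \Lambda$ are the solutions of \eqref{eq:trapezoid} with action $c$.}

We detect these points with sheaves, for which our reference is \cite{KS}.
Let $\F = \Z/2\Z$.
By a {\em sheaf} we mean an object of the locally bounded derived category of sheaves of $\F$-vector spaces on $M$.
Diffeomorphisms act on sheaves by pushforward.
We regard the microsupport $\MS(G)$ of a sheaf $G$ as a closed subset of $S^*M$.
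For a locally closed set $Z \subset M$, we write $\F_Z$ for the constant sheaf on $Z$ extended by zero.
If $W$ is closed in $Z$ and open in $Z'$, then there is a morphism $\F_Z \to \F_W \to \F_{Z'}$ which is the identity on the stalks over $W$.
Put
\[
\delta_c = \F_{\{0\} \times [c,\infty)}, \quad \text{so that} \quad \MS(\delta_c) \cap J = \{ v = 0, \ t = c \}.
\]

We use two general results.
The first is the theorem of Guillermou, Kashiwara, and Schapira \cite[Theorem 3.7 and Proposition 3.12]{GKS}.

\begin{lem}
\label{lem:gks}
Let $(\Phi_s)_{s \in [0,1]}$ be a contact isotopy of $S^*M$ starting at the identity.
There is an autoequivalence $K$ of the category of sheaves with the following properties.
\begin{enumerate}
\item $\MS(KG) = \Phi_1(\MS(G))$ for every sheaf $G$.
\item Let $\Sigma \supset \MS(G)$ be closed and let $c \in \R$.
Suppose that, for all $s$, we have $\Phi_s(\Sigma) = T_{sc}(\Sigma)$ and the contact Hamiltonians of $\Phi_s$ and $T_{sc}$ agree on this set.
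Then $KG \cong T_c G$. \qed
\end{enumerate}
\end{lem}

\noindent
Here $KG$ is the restriction to $s=1$ of the unique sheaf on $M \times [0,1]$ that extends $G$ and has microsupport in the movie of $\Sigma$.
Item (2) follows from this uniqueness.

The second is the non-characteristic deformation lemma \cite[Proposition 2.7.2]{KS}, applied to the open sets $\{ t < f(v) + s\chi(v) \}$.
It concerns complexes that are bounded below.
A sheaf with compact microsupport is bounded, being locally constant outside a ball.

\begin{lem}
\label{lem:morse}
Let $G$ be a sheaf with compact microsupport.
Let $f, \chi \colon \C \to \R$ be smooth, with $\chi \ge 0$ compactly supported.
Suppose that the $1$-jet of $f + s\chi$ at $v$ lies outside $\MS(G)$ for all $s \in [0,1]$ and $v \in \mathrm{supp}\, \chi$.
Then restriction gives an isomorphism $H^0(\{t < f + \chi\}; G) \to H^0(\{t < f\}; G)$. \qed
\end{lem}

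Given a sheaf $F$, call a number $c$ {\em admissible} if there exist morphisms $T_{-c}\Psi F \to F \to \delta_0$ whose composite is nonzero.

\begin{prop}
\label{prop:sheaf}
There exists $\kappa = \kappa(\lambda,\tau,\rho) \in (0, \pi/(2\lambda))$ such that, for every $\gamma$ as in Proposition \ref{prop:action}, there is a sheaf $F$ for which
\begin{enumerate}
\item $\MS(F) \subset \Lambda$,
\item $A/\lambda - \kappa$ is admissible, and
\item $\kappa$ is not admissible.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:action}]
Take $\kappa$ and $F$ from Proposition \ref{prop:sheaf}.
Since $A > \pi$, the number $L = A/\lambda - 2\kappa$ is positive.
Let $Y$ be the union of the spheres $T_{-c}\Psi\Lambda$ over $c \in [\kappa, A/\lambda - \kappa]$.
It is a compact subset of $J$ disjoint from $\MS(\delta_0)$, and we must show that it meets $\Lambda$.

Suppose that it does not.
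Multiply the Hamiltonian of the isotopy $T_{sL}$ by a function that equals $1$ near $Y$ and has compact support disjoint from $\Lambda \cup \MS(\delta_0)$.
By Lemma \ref{lem:gks}(2), the resulting isotopy yields an equivalence $K$ with
\[
K (T_{-(A/\lambda - \kappa)} \Psi F) \cong T_{-\kappa} \Psi F, \quad KF \cong F, \quad \text{and} \quad K\delta_0 \cong \delta_0 .
\]
An equivalence preserves nonzero composites.
As $A/\lambda - \kappa$ is admissible, so is $\kappa$, a contradiction.
\end{proof}

To prove Proposition \ref{prop:sheaf}, we compare $\gamma$ with the unit circle.
For $c \le c'$, let $\res \colon \delta_c \to \delta_{c'}$ be the restriction map, which is the only nonzero morphism between these sheaves.
An {\em augmented sheaf} of level $c$ is a sheaf $G$ with a morphism $\varepsilon \colon G \to \delta_c$.
A morphism $u \colon G \to G'$ between augmented sheaves of levels $c \le c'$ is {\em augmented} if $\varepsilon' \circ u = \res \circ \varepsilon$.
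Composites of augmented morphisms are augmented, as are their images under translations and under $\Psi$, which takes $\delta_c$ to $\delta_{c/\lambda}$.

For $r > 0$, define
\[
\sigma_r(w) = \int_0^w \sqrt{\max(r^2 - x^2/4, 0)} \, dx, \qquad Z_r = \{ \sigma_r(|v|) \le t < \pi r^2 - \sigma_r(|v|) \},
\]
and $F_r = \F_{Z_r}$.
We have $\sigma_r(w) = \pi r^2/2$ for $w \ge 2r$, so $Z_r$ is bounded.
The set $\{0\} \times [0,\pi r^2)$ is closed in $Z_r$ and open in $\{0\} \times [0,\infty)$, so it defines an augmentation $F_r \to \delta_0$.

\begin{lem}
\label{lem:round}
We have $\MS(F_r) \subset \Lambda(\del D_r)$.
\end{lem}

\begin{proof}
The chords of $\del D_r$ with vector $v$ have $im = \pm \sigma_r'(|v|) \, v/|v|$, with the positive sign for the minor arc.
Hence $\Lambda(\del D_r)$ consists of the $1$-jets of $\sigma_r(|v|)$ and $\pi r^2 - \sigma_r(|v|)$ over $0 < |v| \le 2r$, together with the disks $|p| \le r$ over $(0,0)$ and $(0,\pi r^2)$.
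In view of the exact sequence
\[
0 \to F_r \to \F_{\{t \ge \sigma_r(|v|)\}} \to \F_{\{t \ge \pi r^2 - \sigma_r(|v|)\}} \to 0,
\]
it suffices to bound the microsupports of the last two terms over $|v| \le 2r$.
Away from $v=0$ both functions are $C^1$, and the microsupports consist of their $1$-jets.
Near $v=0$, the change of coordinates $v \mapsto \sigma_r(|v|) v/(r|v|)$ is smooth, and its derivative at $0$ is the identity.
It turns the two sets into the closed convex cone $\{t \ge r|v|\}$ and the complement of the open convex cone $\{t < \pi r^2 - r|v|\}$.
In both cases the microsupport at the vertex is the disk $|p| \le r$ \cite[\S 5.3]{KS}.
\end{proof}

From here on, $\gamma$ is a curve as in Proposition \ref{prop:action}.

\begin{lem}
\label{lem:transport}
There is an augmented sheaf $F$ of level $0$ such that
\begin{enumerate}
\item $\MS(F) \subset \Lambda(\gamma)$,
\item for $0 \le c < A$, the morphism $\res \circ \varepsilon$ is the unique nonzero morphism $F \to \delta_c$, and
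\item there are augmented morphisms $F_1 \to F$ and $F \to T_{A-\pi} F_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A = \pi R^2$, so $R > 1$.
Suppose first that $\gamma = \del D_R$, and take $F = F_R$.
Item (1) is Lemma \ref{lem:round}.
By adjunction, morphisms $F_R \to \delta_c$ are the same as morphisms $\F_{[0,A)} \to \F_{[c,\infty)}$ on the line $v=0$, which gives (2).
For (3), observe that if $f \le f'$ and $g \le g'$ are continuous functions of $v$, then $\{f' \le t < g\}$ is closed in $\{f \le t < g\}$ and open in $\{f' \le t < g'\}$.
The function $\sigma_R - \sigma_1$ increases from $0$ to $(A-\pi)/2$, so the observation applies to the pairs $(Z_1,Z_R)$ and $(Z_R, T_{A-\pi}Z_1)$.
Inspecting stalks over $v=0$ shows that the resulting morphisms are augmented.

In general, choose an isotopy of smooth Jordan curves $\gamma_s$ from $\del D_R$ to $\gamma$ in the annulus $\C \setminus D_1$.
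We may assume that every $\gamma_s$ encloses area $A$: apply to it the radial diffeomorphism of the annulus that multiplies $|z|^2 - 1$ by the appropriate constant.
The isotopy is then exact, so it is induced by a Hamiltonian isotopy $\phi_s$ of $(\C, \omega = dx \wedge dy)$ whose Hamiltonian $h_s$ has compact support in $\C \setminus D_1$.

Use $(a,b) \mapsto (v,p) = (b-a, i(a+b)/2)$ as a change of coordinates on $\C^2$.
Then
\[
p \cdot dv = \tfrac12 (b \wedge db - a \wedge da) + \tfrac12 d(a \wedge b),
\]
so $d(p \cdot dv) = \omega_b - \omega_a$.
For this form, $H_s = h_s(b) - h_s(a)$ generates $\phi_s \times \phi_s$.
Take a disk $B$ containing all of the curves $\gamma_s$ and the supports of the $h_s$, and cut off $H_s$ outside a neighborhood of the invariant set $B \times B$.
Let $\Phi_s$ be the contact isotopy of $J$ with Hamiltonian $H_s$.
It covers $\phi_s \times \phi_s$ on $B \times B$, and it extends by the identity to $S^*M$.

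The Hamiltonian vanishes on the Lagrangian plane $v=0$, so $\Phi_s$ preserves each set $\{v=0, \, t=c\}$.
It follows that $\Phi_1(\Lambda(\del D_R)) = \Lambda(\gamma)$, because a Legendrian lift of the annulus of chords is determined by the limit of $t$ at one end.
The Hamiltonian also vanishes near $D_1 \times D_1$, and hence near every translate $T_c\Lambda(\del D_1)$.
By Lemma \ref{lem:gks}, the sheaf $F = KF_R$ satisfies (1), while $K$ fixes each $\delta_c$ and each $T_c F_1$ up to isomorphism.
It then fixes the maps $\res$ and the augmentations of the $T_cF_1$ as well, since each is the only nonzero morphism with its source and target.
So $K$ carries the augmentation of $F_R$ to an augmentation of $F$ satisfying (2) and (3).
\end{proof}

The next two lemmas give the two ends of the action window.
We abbreviate $\sigma = \sigma_1$.

\begin{lem}
\label{lem:upper}
If $\kappa > 0$ is small enough in terms of $\lambda$ and $\tau$, then there is an augmented morphism $\Psi F \to T_{A/\lambda - \kappa} F$.
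\end{lem}

\begin{proof}
We have $\Psi Z_1 = \{f \le t < g\}$ and $T_c Z_1 = \{f' \le t < g'\}$, where
\begin{align*}
f &= \tfrac1\lambda \sigma(\lambda|v|) + \tfrac\tau2 |v|^2, & f' &= c + \sigma(|v|), \\
g &= \tfrac1\lambda \big(\pi - \sigma(\lambda|v|)\big) + \tfrac\tau2 |v|^2, & g' &= c + \pi - \sigma(|v|).
\end{align*}
For $c = \pi/\lambda$, we have $f(0) < f'(0)$, $g(0) < g'(0)$, and $g - f' = -2|v| + O(|v|^2)$.
So there exists $e > 0$ such that $f < f'$ and $g < g'$ on the disk $|v| \le e$, and $g < f'$ on its boundary.
These strict inequalities persist for $c = \pi/\lambda - \kappa$ with $\kappa$ small.
The set $\{ |v| < e, \ f' \le t < g \}$ is then closed in $\Psi Z_1$ and open in $T_c Z_1$.
It meets the line $v=0$ in $[c,\pi/\lambda)$, so it defines an augmented morphism $\Psi F_1 \to T_{\pi/\lambda - \kappa} F_1$.
Combining it with Lemma \ref{lem:transport}(3) gives
\[
\Psi F \to T_{(A-\pi)/\lambda} \Psi F_1 \to T_{A/\lambda - \kappa} F_1 \to T_{A/\lambda - \kappa} F. \qedhere
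\]
\end{proof}

\begin{lem}
\label{lem:lower}
If $\kappa > 0$ is small enough in terms of $\lambda$, $\tau$, and $\rho$, then there is no augmented morphism $\Psi F \to T_\kappa F$.
\end{lem}

\begin{proof}
Fix an integer $k \ge 8/(\tau\rho^2)$, and put
\[
e_0 = -\frac{1}{k\tau} \ge -\frac{\rho^2}{8} \quad \text{and} \quad e_1 = \frac{q^3}{8\lambda^k}.
\]
Suppose that $k\kappa < \min(e_1, \rho^2/8)$ and that an augmented morphism $\Psi F \to T_\kappa F$ exists.
Iterating it and using Lemma \ref{lem:transport}(3), we obtain an augmented morphism
\[
u \colon \Psi^k F_1 \to \Psi^k F \to T_c F, \qquad c = \kappa(1 + \lambda^{-1} + \dots + \lambda^{1-k}) \le k\kappa .
\]
Let $\ell(v) = (ix_0) \cdot v$ and $U_j = \{ t < \ell(v) + e_j \}$ for $j = 0,1$.
We will construct a section of $\Psi^k F_1$ over $U_1$ and reach a contradiction by examining its image under $u$.

Write $w = \lambda^k |v|$ and $\mu = \tau(\lambda^{-1} + \dots + \lambda^{-k})$.
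Then $\mu \ge q$ and $\lambda^k \mu \ge k\tau$.
By induction on $k$, we have $\Psi^k Z_1 = \{f \le t < g\}$, where
\[
\lambda^k f = \sigma(w) + \mu w^2/2 \quad \text{and} \quad \lambda^k g = \pi - \sigma(w) + \mu w^2/2 .
\]
Restrict attention to $w \le q$.
There $w \ge \sigma(w) \ge w - w^3/12 \ge w - \mu w^2/4$ and $\lambda^k |\ell| \le (1+\eta) w$, so
\[
\lambda^k (f - \ell) \ge \mu w^2/4 - \eta w \ge -\eta^2/\mu \quad \text{and} \quad \lambda^k (g - \ell) \ge \pi - 2 - \eta > 1 .
\]
Consequently $f - \ell \ge e_0$ and $g - \ell > e_1$ for $w \le q$.
Since $\eta = q^2/8$, we also have $f - \ell \ge e_1$ for $w = q$.
Hence the set
\[
W = U_1 \cap \{ w \le q, \ t \ge f \} = U_1 \cap \{ w < q \} \cap \Psi^k Z_1
\]
is closed in $U_1$, open in $\Psi^k Z_1$, and disjoint from $U_0$.
It defines a section of $\Psi^k F_1$ over $U_1$ which vanishes on $U_0$ and which the augmentation sends to the section $1$ of $\delta_0$.
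Let $\xi \in H^0(U_1; T_c F)$ be its image under $u$.
Then $\xi$ restricts to zero on $U_0$.
On the other hand, $(0,c) \in U_1$, and the germ of $\xi$ at $(0,c)$ is nonzero, since $u$ is augmented.

Choose a smooth function $\chi \ge 0$ supported in $|v| \le \rho$, with $|\nabla \chi| < \rho/2$ and $\chi(0) = \rho^2/4$.
Put $U_j^+ = \{ t < \ell + e_j + \chi \}$.
If $(v,t,im) \in T_c\Lambda$ and $|v| \le \rho$, then $m$ is within $\rho/2$ of $\overline\Omega$, so $|im - \nabla \ell| = |m - x_0| \ge \rho/2$.
Thus Lemma \ref{lem:morse} applies, and restriction from $U_j^+$ to $U_j$ is an isomorphism on $H^0(\,\cdot\,; T_cF)$ for $j=0,1$.
The case $j=1$ extends $\xi$ to $U_1^+$.
The case $j=0$ shows that the extension restricts to zero on $U_0^+$.
But $c < \rho^2/8 \le e_0 + \chi(0)$, so $(0,c) \in U_0^+$, and the germ of $\xi$ there is zero.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheaf}]
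Take $F$ from Lemma \ref{lem:transport}, and let $0 \le c < A/\lambda$.
By item (2) of that lemma, the unique nonzero morphism $T_c F \to \delta_c$ is the augmentation, and the unique nonzero morphism $\Psi F \to \delta_c$ is the augmentation followed by $\res$.
So $c$ is admissible if and only if there is an augmented morphism $\Psi F \to T_c F$.
Now apply Lemmas \ref{lem:upper} and \ref{lem:lower}.
\end{proof}

\section{Curves of finite $2$-variation.}
The remaining ingredient of the theorem is elementary:

\begin{prop}
\label{prop:variation}
Every Jordan curve of finite $2$-variation is Liouville regular.
\end{prop}

Young's inequality bounds the signed area of a path in terms of its $p$-variation for $p < 2$, and it fails at $p=2$.
The proposition rests on the fact that it survives at $p = 2$ for paths without self-intersections.

\begin{lem}
\label{lem:area}
There is an absolute constant $C$ such that $|S(\Gamma)| \le C \cdot V(\Gamma)$ for every simple polygonal arc $\Gamma$.
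\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:variation}]
Boedihardjo and Geng showed that a Jordan curve $\gamma$ admits partitions of arbitrarily small mesh whose piecewise linear interpolations are Jordan curves \cite[Theorem 2.2]{BG}.
Let $\gamma_n$ be such interpolations, with mesh tending to $0$.
Given intervals $I_n$ whose lengths tend to $0$, enlarge each to the smallest interval $I_n'$ with endpoints in the $n$th partition.
Interpolation increases $V$ by a factor of at most $3$ \cite[Proposition 5.20]{FV}, so Lemma \ref{lem:area} gives
\[
|S(\gamma_n|_{I_n})| \le C \cdot V(\gamma_n|_{I_n'}) \le 3C \cdot V(\gamma|_{I_n'}).
\]
For a continuous path of finite $2$-variation, $V(\gamma|_I)$ tends to $0$ uniformly with the length of $I$ \cite[Proposition 5.8]{FV}.
Hence \eqref{eq:regular} holds.
Finally, round the corners of $\gamma_n$, changing the curve and the value of $S$ on each of its subarcs by less than $1/n$.
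\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:area}]
Let $a, b$ be the endpoints of $\Gamma$, and put $d(z) = \min(|z-a|,|z-b|)$.
Let $r$ range over the integer powers of $2$.
An {\em $r$-piece} is a subarc of $\Gamma$ that lies in $\{ r/2 < d < 4r \}$ and whose endpoints are at distance $r/12$.
Let $N(r)$ be the largest number of $r$-pieces with disjoint interiors.
An $r$-piece and an $r'$-piece are disjoint if $r' \ge 8r$.
Sorting the exponents modulo $3$, we obtain
\begin{equation}
\label{eq:pieces}
\sum_r N(r) (r/12)^2 \le 3 V(\Gamma).
\end{equation}

We claim that {\em a subarc with endpoints $z, z'$ at distance $e > 0$ and with $d(z) \le 6e$ contains an $r$-piece for some $r > e/8$.}
Being connected, the subarc cannot lie in the union $\{ d < e/4 \}$ of two open disks.
So it contains a point $y$ with $e/4 \le d(y) \le 6e$.
Choose $r$ with $r \le d(y) < 2r$.
One of $z,z'$ is at distance at least $e/2 \ge r/12$ from $y$.
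Following the subarc from $y$ toward that endpoint, until the distance from $y$ first equals $r/12$, produces the $r$-piece.

Close up $\Gamma$ with its chord.
We estimate the winding number $\nu(x)$ of this loop about a point $x$ not on it.
Write $\epsilon = d(x)$.
Let $n$ be the number of components of $\Gamma \cap \{ |z-x| < \epsilon/2 \}$ that come within $\epsilon/4$ of $x$.
Each of them forms a Jordan curve together with an arc of the circle $|z-x| = \epsilon/2$, so the net change of $\arg(z-x)$ along it is at most $4\pi$ in absolute value.
Each contains a subarc from a point $z$ of that circle with $e \ge \epsilon/4$, and $d(z) \le 3\epsilon/2 \le 6e$.

Deleting these components leaves $n+1$ arcs in $\{ |z-x| \ge \epsilon/4 \}$.
Cut each of them into subarcs along which the net change of $\arg(z-x)$ is $\pm\pi$, and one remainder along which it is less than $\pi$ in absolute value.
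Let $n'$ be the total number of subarcs of the first kind.
Each has $e = |z-x| + |z'-x| \ge \epsilon/2$ and $d(z) \le |z-x| + \epsilon \le 3e$.

The claim applies to all $n+n'$ of these subarcs, and their interiors are disjoint.
The chord changes the argument by less than $\pi$, so $2\pi |\nu(x)| \le 4\pi n + \pi n' + \pi(n+1) + \pi$.
Therefore
\[
|\nu(x)| \le 1 + 3(n+n') \le 1 + 3 \sum_{r > d(x)/32} N(r).
\]
By Green's theorem, $S(\Gamma)$ is the integral of $\nu$.
The integrand vanishes outside the convex hull of $\Gamma$, whose area is at most $\pi V(\Gamma)$.
The set $\{ d < 32 r\}$ has area at most $2\pi (32r)^2$.
Thus
\[
|S(\Gamma)| \le \pi V(\Gamma) + 6\pi \sum_r N(r) (32 r)^2,
\]
and \eqref{eq:pieces} completes the proof.
\end{proof}

\section{Discussion.}
Toeplitz asked in 1911 whether every Jordan curve inscribes a square, and Matschke's survey \cite{matschke2014} recounts the first century of work on the question.
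Pak observed that isosceles trapezoids are the only quadrilaterals for which the same question could have a positive answer \cite{pak}.
The strongest form of the conjecture is therefore the Trapezoidal Peg Problem: every Jordan curve inscribes every isosceles trapezoid.

In 2020, Greene and Lobb proved by symplectic methods that smooth Jordan curves inscribe all rectangles \cite{GL1}, and then all cyclic quadrilaterals \cite{GL2}.
Matschke obtained all isosceles trapezoids in convex curves and in piecewise $C^1$ curves without cusps \cite{matschke2021}.
For rougher curves, the difficulty is that the quadrilaterals on smooth approximations may shrink to a point.

In 2024, Greene and Lobb used the action filtration in Floer homology to prevent this shrinking for rectangles in rectifiable curves, in a range of angles determined by the area and the diameter \cite{GL3}.
Signed areas had already been central to Tao's approach \cite{tao}.
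Later that year, Asano and Ike used microlocal sheaf theory to obtain all rectangles in all Liouville regular curves \cite{AI1}; they report that Guillermou found this result independently.
Their paper is the closest predecessor of this one.
We take from \cite{GL3,AI1} the limiting argument in the proof of the theorem.
We take from \cite{AI1} the regularity condition and the idea of transporting a sheaf from the round circle by a Hamiltonian isotopy.

In 2026, Greene and Lobb showed that every Jordan curve inscribes rectangles for a set of angles of positive measure \cite{GL4}.
Barber extended their Floer homology to isosceles trapezoids and inscribed those in a restricted range of angles in curves that are locally Lipschitz graphs \cite{barber}.
He pointed out that the method of Asano and Ike depends on the monotonicity of a Lagrangian torus, which fails for trapezoids.
Li and Pan \cite{LP} and Asano and Ike \cite{AI2} showed that curves of finite $p$-variation with $p<2$ are Liouville regular, and our use of inscribed polygons in Proposition \ref{prop:variation} follows \cite{AI2}.
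Locally monotone curves, quasicircles, and Jordan curves bounding H\"older domains are Liouville regular too \cite{AI1,AI2}, so our theorem applies to them.

The symplectic arguments above pair the vertices along the diagonals of the quadrilateral.
We pair them along its parallel sides.
The chords then form an exact Lagrangian annulus, so monotonicity plays no role, and the shape of the trapezoid is encoded by the diffeomorphism $\Psi$ of the base.
The use of the area cut off by a chord as a generating function goes back at least to Berry \cite{berry}, and the morphism $F \to \delta_0$ is modelled on the microlocal projector of a domain \cite{chiu}.
The iteration in Lemma \ref{lem:lower} plays the part of the triangle inequality for spectral invariants in \cite{GL4}, and the last step of that lemma is in the spirit of Tamarkin's separation theorem \cite{tamarkin}.

The Trapezoidal Peg Problem for arbitrary Jordan curves remains open, as does Toeplitz's question.
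Proposition \ref{prop:action} applies uniformly to the smooth approximations of any Jordan curve.
What we cannot exclude is the situation in the porism, where the action of a shrinking trapezoid is carried by short arcs of large signed area.
Such arcs do occur.
The spiral $\theta \mapsto \theta^{-1/2} e^{i\theta}$, $\theta \ge 1$, has finite $p$-variation for every $p>2$, while its arc over $[n,n^2]$ has signed area $\frac12 \log n + o(1)$; compare the examples in \cite{AI2}.
In particular, the exponent $2$ in Lemma \ref{lem:area} cannot be raised.

\end{document}
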